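\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\cO}{\mathcal O}
\newcommand{\gw}[1]{\langle #1\rangle}

\begin{document}

\title[Semisimplicity for $\bP^1$-orbifolds]
{A short proof of the semisimplicity of quantum cohomology of $\bP^1$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ke's theorem that every $\bP^1$-orbifold has generically
semisimple big quantum cohomology. Beyond the axioms and the Chen--Ruan product, it
uses one Gromov--Witten invariant, the one that counts the identity map. Dubrovin's
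conjecture for orbi-curves follows. We also reprove Ke's result that the small quantum
cohomology of an orbi-curve is generically semisimple exactly in the Fano case,
replacing the explicit solution of equations by a positivity argument.
\end{abstract}

\maketitle

\section{Introduction}

Counting rational curves deforms the cohomology ring of a projective manifold or
orbifold into its quantum cohomology. The deformation may remove all nilpotent
elements, and in that case genus zero determines the Gromov--Witten theory in every
genus \cite{G,T}. Dubrovin \cite{D} conjectured when this happens: the big quantum
cohomology $QH(X)$ should be generically semisimple precisely when the derived
category $D^b(X)$ has a full exceptional collection. Semisimplicity is now known for
all flag varieties \cite{LLYZ}. It is preserved by blowing up points of manifolds
\cite{B} and smooth points of surfaces with quotient singularities \cite{GS}.

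This article concerns dimension one. An \emph{orbi-curve} $\sC$ is an effective
orbifold structure on a compact Riemann surface $|\sC|$. We write $P_1,\dots,P_r$ for
its orbifold points, $a_1,\dots,a_r\geq2$ for their orders, and
\[
\chi=\chi_{top}(|\sC|)-\sum_{\alpha=1}^r\Big(1-\frac1{a_\alpha}\Big).
\]
We call $\sC$ a \emph{$\bP^1$-orbifold} if $|\sC|\cong\bP^1$, and \emph{Fano} if
$\chi>0$. The next three statements are due to Ke \cite{Ke}, and our purpose is to
give simpler proofs of them. The first is the main one.

\begin{proposition}\label{big}
The big quantum cohomology of every $\bP^1$-orbifold is generically semisimple.
\end{proposition}

Combined with a theorem of Geigle and Lenzing \cite{GL}, it settles Dubrovin's
conjecture in this setting.

\begin{corollary}\label{cor}
An orbi-curve has generically semisimple big quantum cohomology if and only if its
derived category has a full exceptional collection.
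\end{corollary}

For the small quantum cohomology $qH(\sC)$ the answer is different.

\begin{proposition}\label{small}
An orbi-curve has generically semisimple small quantum cohomology if and only if it is
Fano.
\end{proposition}

Special cases had been treated earlier; see \cite{MT,R} and the references in
\cite{Ke}. The only proof of Proposition \ref{big} in general that we know is Ke's. It
starts from Rossi's formula for the potential, which comes from symplectic field theory
\cite{R}, and from coefficients computed in \cite{IST}. It then expands the determinant
of multiplication by the quantum Euler class and applies a criterion of Abrams
\cite{A}. For the Fano case of Proposition \ref{small}, Ke takes presentations of the
rings from the literature and solves the relations in five cases, two of them by
computer.

We use none of these tools. Let $p$ be the class of a point. For Proposition \ref{big}
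we deform the product along the sum of the lowest twisted classes, one at each orbifold
point. The identity map of $\sC$ shows that $(p\star p,p)$ has a simple zero in the
Novikov variable $Q$. This fact is used twice. It forces the multiples of $p$ to be the
only square-zero elements at $Q=0$, and it prevents $p$ from extending to a square-zero
element to first order in $Q$. For Proposition \ref{small}, the main case is $r=3$.
There $\sC$ is a quotient of the round sphere, and the antipodal map gives the ring a
positive involution.

Several ideas have earlier sources. Ke also works to first order in $Q$, and reads off
the leading term of the determinant along the lowest twisted classes. The invariant in
Lemma \ref{one} and the instance of associativity in Lemma \ref{zero} appear in
\cite{IST,S}, and in \cite{Ke}. Our algebra at $Q=0$ resembles Bayer's limit for
blow-ups \cite{B}, and nilpotents are removed by a low-order deformation in
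\cite{GMS,P}. In Section \ref{secsmall}, the dimension count for $\chi\leq0$ is Ke's,
and the relations for $r\leq2$ are those of \cite{MT}. Positive involutions are used to
explain semisimplicity by Perrin \cite{P}, following \cite{CMP}. Hong and Shin
\cite{HS} count orbi-spheres by lifting to a cover in the case $\chi=0$. What we need
from these ideas is proved below.

Section \ref{secpre} lists the standard facts that we use. Section \ref{secbig}
contains the proofs of Proposition \ref{big} and Corollary \ref{cor}, and Section
\ref{secsmall} that of Proposition \ref{small}.

\section{Preliminaries}\label{secpre}

\subsection{Quantum cohomology of orbi-curves}

Our references for the foundations are \cite{AGV,CR}. The even orbifold cohomology $H$
of $\sC$ has a basis consisting of $1$, the class $p$ of an ordinary point, and the
\emph{twisted classes} $\phi_{\alpha,i}$ for $1\leq i\leq a_\alpha-1$. We use half the
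usual degree, so that
\[
\deg1=0,\qquad\deg p=1,\qquad\deg\phi_{\alpha,i}=i/a_\alpha.
\]
The nonzero Poincar\'e pairings are $(1,p)=1$ and
$(\phi_{\alpha,i},\phi_{\alpha,a_\alpha-i})=1/a_\alpha$. Put
\[
x_\alpha=\phi_{\alpha,1},\qquad\phi_{\alpha,a_\alpha}=p/a_\alpha.
\]
The Chen--Ruan product $\cup$ is graded. It satisfies
$x_\alpha\cup\phi_{\alpha,i}=\phi_{\alpha,i+1}$ for $1\leq i<a_\alpha$, and
$x_\alpha\cup x_\beta=0$ for $\alpha\neq\beta$.

The genus-zero invariants $\gw{\gamma_1,\dots,\gamma_n}_d$ of basis vectors are
rational numbers. They are defined by representable stable maps $f\colon\Sigma\to\sC$
from twisted curves, where $d$ is the degree of the map of coarse spaces. A marking that
lands in the sector of $\phi_{\alpha,i}$ is said to have \emph{index $i$ over
$P_\alpha$}. If $\Sigma$ is smooth and $d>0$, then $f$ is determined by its coarse map,
and the multiplicity of the coarse map at such a marking is congruent to $i$ modulo
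$a_\alpha$. We use four general properties.

\begin{itemize}
\item[(A)] \emph{Dimension.} The invariant $\gw{\gamma_1,\dots,\gamma_n}_d$ vanishes
unless
\[
\sum_{j}(1-\deg\gamma_j)=2-d\chi.
\]
If all $\gamma_j$ are twisted, this equation says that the moduli space has virtual
dimension zero.

\item[(B)] \emph{Unit and divisor.} If $d>0$ or $n\geq3$, then
\[
\gw{1,\gamma_1,\dots,\gamma_n}_d=0,\qquad
\gw{p,\gamma_1,\dots,\gamma_n}_d=d\,\gw{\gamma_1,\dots,\gamma_n}_d.
\]

\item[(C)] \emph{Monodromy.} For a representable map of degree $d$ from a twisted
curve, the indices of the markings over $P_\alpha$ add up to $d$ modulo $a_\alpha$.
Indeed, by Riemann--Roch \cite[Theorem 7.2.1]{AGV}, the Euler characteristic of
$f^*\cO(P_\alpha)$ is $1+(d-\sum i)/a_\alpha$.

\item[(D)] \emph{Positivity.} If a moduli space of virtual dimension zero has exactly
one point, then its virtual class has positive degree. Indeed, in the expected dimension
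the virtual class is the fundamental class.
\end{itemize}

For $\mathbf t=\sum t^{\alpha,i}\phi_{\alpha,i}$ in the span of the twisted classes,
the big quantum product is defined by
\[
(u\star_{\mathbf t}v,w)=\sum_{d,n\geq0}\frac{Q^d}{n!}\,
\gw{u,v,w,\mathbf t^{\otimes n}}_d .
\]
By (B), nothing is lost by omitting the other two coordinates: the one along $1$ would
not appear, and the one along $p$ would only rescale $Q$. By (A), the structure
constants lie in $\bC[t^{\alpha,i}][[Q]]$. The resulting algebra $QH(\sC)$ is
commutative and associative, and $(u\star_{\mathbf t}v,w)$ is symmetric in $u,v,w$.
Setting $\mathbf t=0$ gives the $\bC[[Q]]$-algebra $qH(\sC)$, whose product we denote by
$\circ$. It reduces to $\cup$ at $Q=0$, and by (A) it is graded if we put $\deg Q=\chi$.

\subsection{Semisimplicity of quantum cohomology}\label{secss}

Let $A\supset\bC$ be a domain with fraction field $K$, and let $B$ be a commutative
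$A$-algebra that is free of finite rank. We call $B$ \emph{generically semisimple} if
$B\otimes_AK$ is a product of fields. This is equivalent to each of the following
conditions:
\begin{enumerate}
\item no nonzero element of $B$ has square zero;
\item the discriminant of the trace form of $B$ is a nonzero element of $A$.
\end{enumerate}
The discriminant commutes with base change. It is therefore enough to check generic
semisimplicity after specializing some of the parameters.

\section{Big quantum cohomology}\label{secbig}

Let $\sC$ be a $\bP^1$-orbifold. Let $R=(H[[Q]],\star)$ be the specialization of
$QH(\sC)$ at
\[
\mathbf t=x_1+\dots+x_r,
\]
and let $R_0=R/QR$. Products in $R_0$ are written by juxtaposition.

\subsection{Invariants of degree one and zero}

\begin{lemma}\label{one}
The number $N=\gw{x_1,\dots,x_r}_1$ is positive, and
\[
(p\star p,p)=NQ+O(Q^2).
\]
\end{lemma}

\begin{proof}
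By (B), the constant term is $(p\cup p,p)=0$, and the coefficient of $Q$ is
\[
\sum_{n_1,\dots,n_r\geq0}
\frac{\gw{x_1^{\otimes n_1},\dots,x_r^{\otimes n_r}}_1}{n_1!\cdots n_r!}.
\]
In a nonzero term, (C) gives $n_\alpha\geq1$ for all $\alpha$, and (A) gives
$\sum_\alpha(n_\alpha-1)(1-1/a_\alpha)=0$. So all $n_\alpha$ equal $1$, and the sum is
$N$.

A stable map counted by $N$ has exactly one non-contracted component. A contracted tree
attached to it would carry at least two markings by stability. This is impossible,
because the markings go to distinct points. Hence the domain is smooth, the coarse map
is an isomorphism, and the map is the identity of $\sC$. By (D), $N>0$.
\end{proof}

\begin{lemma}\label{zero}
There are constants $c_\alpha\neq0$ such that, in $R_0$,
\begin{gather*}
p^2=px_\alpha=0,\qquad x_\alpha x_\beta=0\quad(\alpha\neq\beta),\\
x_\alpha^i=\phi_{\alpha,i}\quad(1\leq i<a_\alpha),\qquad
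x_\alpha^{a_\alpha}=p/a_\alpha+c_\alpha x_\alpha .
\end{gather*}
\end{lemma}

\begin{proof}
By (B), multiplication by $p$ in $R_0$ is Chen--Ruan multiplication. A map of degree
zero is constant, so its twisted markings all lie over one point. This gives the first
line.

Now fix $\alpha$ and drop it from the notation. For $1\leq i<a$, the difference between
$x\phi_i$ and $x\cup\phi_i=\phi_{i+1}$ comes from the invariants
$\gw{x,\phi_i,\phi_j,x^{\otimes n}}_0$ with $n\geq1$ and $1\leq j<a$. For these, (A)
reads $i+j=(n+1)(a-1)$, which forces $i=j=a-1$. The class dual to $\phi_{a-1}$ is $ax$,
so the second line holds for some constant $c$.

Suppose that $c=0$. Then $p=a\,x\star\phi_{a-1}+Qw$ for some $w\in R$, and
associativity gives
\[
(p\star p,p)=a\,(p\star x,\;p\star\phi_{a-1})+Q\,(p\star p,w).
\]
The three products on the right lie in $QR$. So the right side is $O(Q^2)$, contrary to
Lemma \ref{one}.
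\end{proof}

\subsection{Proof of Proposition \ref{big}}

By Section \ref{secss}, it suffices to show that no nonzero $v\in R$ satisfies
$v\star v=0$. Suppose that one does. After dividing by a power of $Q$, we may assume
that its image $v_0\in R_0$ is nonzero. Using Lemma \ref{zero}, write
\[
v_0=\lambda+\mu p+\sum_\alpha f_\alpha(x_\alpha),
\]
where $f_\alpha$ is a polynomial of degree less than $a_\alpha$ with $f_\alpha(0)=0$.

The basis vectors other than $1$ span an ideal of $R_0$ with quotient $\bC$, so
$\lambda=0$. For each $\alpha$, the classes $p$ and $\phi_{\beta,j}$ with
$\beta\neq\alpha$ span an ideal with quotient $\bC[X]/(X^{a_\alpha}-c_\alpha X)$. This
ring is reduced because $c_\alpha\neq0$, so $f_\alpha=0$.

After rescaling, we therefore have $v=p+Qw$ with $w\in R$. Since $p\star p\in QR$,
\[
0=(v\star v,p)=(p\star p,p)+2Q\,(p\star p,w)+Q^2(w\star w,p)=NQ+O(Q^2).
\]
This contradicts $N>0$. \qed

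\subsection{Proof of Corollary \ref{cor}}

For a $\bP^1$-orbifold both properties hold. The first is Proposition \ref{big}. The
second is the theorem of Geigle and Lenzing \cite[Proposition 4.1]{GL} that $\cO$, the
bundles $\cO(iP_\alpha)$ for $1\leq i<a_\alpha$, and the pull-back of $\cO_{\bP^1}(1)$
form a full exceptional collection.

If $|\sC|$ has positive genus, both properties fail. All stable maps of genus zero are
constant, so $p\star_{\mathbf t}p=0$ by (B). A full exceptional collection would make
$K_0(\sC)$ finitely generated. But the determinant maps $K_0(\sC)$ onto
$\mathrm{Pic}(\sC)$, which contains the uncountable group $\mathrm{Pic}(|\sC|)$. \qed

\section{Small quantum cohomology}\label{secsmall}

We now prove Proposition \ref{small}. If $\chi\leq0$, then $Q^d\gamma$ has degree at
most $1$ for every basis vector $\gamma$ and every $d\geq0$. The product $p\circ p$ has
degree $2$, so it vanishes, and $qH(\sC)$ is not generically semisimple.

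Assume that $\chi>0$. Then $|\sC|\cong\bP^1$ and $r\leq3$. By the grading, the
structure constants, and hence the discriminant, are polynomials in $Q$. So it is enough
to show that $(H,\circ)$ is reduced at $Q=1$.

\subsection{At most two orbifold points}

Write $\sC=\bP^1_{a,b}$, where the orders $a,b$ of $P_1,P_2$ are now allowed to be $1$.
Put $x=\phi_{1,1}$ and $y=\phi_{2,1}$; thus $x=p$ if $a=1$, and $y=p$ if $b=1$. We have
$x\cup y=0$ and $\deg x+\deg y=1/a+1/b=\deg Q$. Hence, by (B),
\[
x\circ y=\gw{x,y,p}_1\,Q=NQ,
\]
with $N>0$ as in Lemma \ref{one}.

Next, $x\circ\phi_{1,i}=\phi_{1,i+1}$ for $1\leq i<a$. To see this, suppose that
$\gw{x,\phi_{1,i},\gamma}_d\neq0$ for a basis vector $\gamma$ and some $d>0$. The
grading gives $d/a+d/b\leq(i+1)/a\leq1$, so $d<b$ and $d<i+1\leq a$. Then (C) at $P_2$
forces $\gamma=\phi_{2,d}$, and (C) at $P_1$ gives $d\equiv i+1\pmod a$, which is
impossible. The same argument applies to $y$.

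At $Q=1$ the ring is therefore generated by $x$ and $y$, and these satisfy $xy=N$ and
$ax^a=p=by^b$. It follows that $x^{a+b}=bN^b/a$, and that $y=Nx^{-1}$ is a polynomial
in $x$. So the ring is a quotient of $\bC[X]/(X^{a+b}-bN^b/a)\cong\bC^{a+b}$, and it is
reduced.

\subsection{Three orbifold points}

In this case $\sC=[S/G]$, where $S\cong\bP^1$ is the round sphere and $G\subset SO(3)$
is a dihedral, tetrahedral, octahedral or icosahedral group. In particular
$\chi=2/|G|$. We set $Q=1$ throughout.

The antipodal map of $S$ commutes with $G$. It therefore induces an involution
$\alpha\mapsto\bar\alpha$ of the three orbifold points, with
$a_{\bar\alpha}=a_\alpha$. Define an antilinear involution of $H$ by
\[
1^*=1,\qquad p^*=p,\qquad\phi_{\alpha,i}^*=\phi_{\bar\alpha,i}.
\]
Every permutation of three points of $\bP^1$ is realized by a M\"obius transformation,
so $\alpha\mapsto\bar\alpha$ is also induced by a holomorphic automorphism of $\sC$. As
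the invariants are real, we get $(u\circ v)^*=u^*\circ v^*$.

\begin{lemma}\label{pos}
For basis vectors $u$ and $v$, the number $(u\circ v,p)$ is positive if $v=u^*$, and is
zero otherwise.
\end{lemma}

\begin{proof}
This is clear if $u$ or $v$ is $1$. Otherwise, by (A), the only degree that can
contribute is
\[
d=\tfrac12|G|(\deg u+\deg v)>0.
\]
Remove all insertions of $p$ by (B). We must then count stable maps
$f\colon\Sigma\to\sC$ of degree $d$ with $n\leq2$ markings, all twisted, in virtual
dimension zero.

Smoothing the nodes of $\Sigma$ and deleting the markings gives a sphere with $n$
punctures. By van Kampen's theorem, $\pi_1^{orb}(\Sigma)$ is a quotient of the
fundamental group of this surface: a node or marking of order $m$ kills the $m$-th power
of the loop around it. So $\pi_1^{orb}(\Sigma)$ is trivial if $n=0$, and is generated by
the local group of the first marking if $n=1$ or $2$.

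If $u=v=p$, then $n=0$ and $d=|G|$. Thus $f$ lifts to an unmarked stable map
$\Sigma\to S$ of degree one, which is an isomorphism. The moduli space has the single
point $S\to\sC$, and (D) applies.

In the remaining cases we may assume that $u=\phi_{\alpha,i}$. Put $a=a_\alpha$, choose
$s\in S$ over $P_\alpha$, and let $G_s$ be its stabilizer. Then
\[
\sF=[S/G_s]\cong\bP^1_{a,a}
\]
is an \'etale cover of $\sC$ of degree $|G|/a$. Its orbifold points $0=s$ and
$\infty=-s$ map to $P_\alpha$ and $P_{\bar\alpha}$, with the same local groups. The
local group of the first marking fixes the sheet through $0$. Hence $f$ lifts to a
stable map $g\colon\Sigma\to\sF$ whose first marking has index $i$ over $0$. The degree
of $g$ is $\frac a2(\deg u+\deg v)$, which lies strictly between $0$ and $a$.

Property (C) for the target $\sF$ has the following consequence.
\begin{itemize}
\item[($*$)] A representable map to $\sF$ of degree $k$, where $0<k<a$, has a marking
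over $0$ and a marking over $\infty$. If these are its only markings, both have index
$k$.
\end{itemize}
Applied to $g$, this shows that $n=2$, that $g$ has degree $i$, and that
$v=\phi_{\bar\alpha,i}$. So the moduli space is empty unless $v=u^*$.

Let $v=u^*$, and apply ($*$) to the components of $\Sigma$, counting nodes as markings.
A non-contracted component has at least two special points, and a contracted one has at
least three. A tree with $\ell$ components and two markings has $2\ell$ special points
in all. So every component is non-contracted and has exactly two special points. By
($*$), the component with the first marking has degree $i$, so it is all of $\Sigma$.

The coarse map of $g$ now has degree $i<a$, with a zero and a pole whose orders are
congruent to $i$ modulo $a$. In a suitable coordinate it is therefore $z\mapsto z^i$.
Conversely, $z\mapsto z^i$ defines a representable map $\bP^1_{m,m}\to\sF$ with
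$m=a/\gcd(a,i)$ and both indices equal to $i$. So the moduli space has exactly one
point, and (D) applies again.
\end{proof}

By Lemma \ref{pos}, we have $(u\circ u^*,p)>0$ for every nonzero $u\in H$. Suppose that
$u\circ u=0$, and put $w=u\circ u^*$. Then $w\circ w^*=u\circ u\circ u^*\circ u^*=0$.
Hence $w=0$, and so $u=0$. Thus $(H,\circ)$ is reduced, and Proposition \ref{small} is
proved. \qed

\end{document}
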